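\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}

\title{Uniqueness of unitary structure from Perron's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Reutter's theorem that monoidal equivalences between unitary fusion categories can be made unitary, so that a fusion category has at most one unitary structure. The required rescaling is read off from the Perron eigenvector of one explicit matrix. The proof uses neither Ocneanu rigidity nor any cohomology, and it extends to monoidal functors that are not equivalences.
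\end{abstract}

\maketitle

\section*{Introduction}

A unitary structure on a complex fusion category is a positive $*$-operation on morphisms that is compatible with the tensor product. Galindo, Hong and Rowell~\cite{GHR} showed that weakly group-theoretical fusion categories carry an essentially unique such structure, and Reutter~\cite{Reutter} proved uniqueness for all fusion categories that carry one. He factors a monoidal equivalence into a unitary one and a positive auto-equivalence, and removes the second factor using the finiteness of the group of monoidal auto-equivalences~\cite[Thm 4.15]{ENOHomotopy}. That finiteness is a form of Ocneanu rigidity~\cite{ENO}, which rests on the vanishing of Davydov--Yetter cohomology and on an argument with orbits of algebraic groups. Another approach to uniqueness, through weak quasi-Hopf algebras, is due to Ciamprone, Giannone and Pinzari~\cite{CGP}.

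In this paper, we deduce Reutter's theorem directly from the fact that a matrix with positive entries has a positive eigenvector. Apart from this fact, we need only the basic properties of monoidal functors, duals and finite-dimensional $\Cs$-algebras. In particular, spherical structures and quantum dimensions play no role.

\subsection*{Unitary fusion categories}

\begin{maintheorem}[{\cite[Thm 1]{Reutter}}]\label{thm:main}
Let $\cC$ and $\cD$ be unitary fusion categories. For any monoidal equivalence $\cC\to\cD$, there is a monoidal natural isomorphism from it to a unitary monoidal equivalence. Consequently, any two unitary structures on a fusion category are related by a unitary monoidal equivalence.
\end{maintheorem}

Theorem~\ref{thm:main} is the subject of Section~\ref{sec:main}. From the coherence isomorphisms $f_{x,y}\colon F(x\otimes y)\to Fx\otimes Fy$ of the equivalence, we build a matrix with positive entries, indexed by the simple objects of $\cC$. Its Perron eigenvector is a positive natural automorphism $g$ of $F$, and we show that
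\begin{equation}\label{eq:key}
f_{x,y}\,g_{x\otimes y}\,f_{x,y}^*=g_x\otimes g_y .
\end{equation}
Indeed, as functions of $y$, the two sides solve the same eigenvalue equation and agree at the unit object, so they coincide by a maximum principle. Equation~\eqref{eq:key} says exactly that rescaling by $g^{-1/2}$ makes $f$ unitary.

The idea of unitarizing by a Perron--Frobenius eigenvector is due to Carpi, Gaudio, Giorgetti and Hillier~\cite[Thm 3.2]{CGGH}, whose work is the closest to ours. They use a positive map on the endomorphisms of a rigid haploid algebra to turn that algebra into a Q-system. Here we work with the functor itself, and obtain the unitarity of each $f_{x,y}$ without passing through algebra objects. Our operator is a version, twisted by $f$, of the Markov operators of Neshveyev and Yamashita~\cite[Sec 2]{NY}, and our maximum principle is Doeblin's classical argument for Markov chains. The proof of~\eqref{eq:key} is modelled on the usual proof that the Frobenius--Perron dimension is multiplicative~\cite[Prop 3.3.6]{EGNO}.

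\subsection*{A group-theoretic perspective}

The argument is easiest to see for a normalized $2$-cocycle $\omega\colon G\times G\to\mathbb C^\times$ on a finite group. The operator
\[
(\Phi k)(y)=\sum_{z\in G}|\omega(y,z)|^2\,k(yz)
\]
on $\mathbb R^G$ has positive matrix entries. Let $g$ be its Perron eigenvector, scaled so that $g(1)=1$. For fixed $x$, the cocycle identity shows that $y\mapsto|\omega(x,y)|^2g(xy)$ is an eigenvector with the same eigenvalue. It is therefore a multiple of $g$, and setting $y=1$ gives $|\omega(x,y)|^2g(xy)=g(x)g(y)$. Hence $\omega$ is cohomologous to a $U(1)$-valued cocycle. For a general fusion category the second eigenvector is operator-valued, which is why we need the maximum principle.

\subsection*{Generalizing to arbitrary monoidal functors}

Invertibility of the functor is used only to identify our operator with a matrix of positive numbers. In Section~\ref{sec:general}, which is not needed for Theorem~\ref{thm:main}, we replace this step and obtain the following counterpart of~\cite[Thm 3.2]{CGGH} for functors.

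\begin{maintheorem}\label{thm:general}
Any monoidal functor from a unitary fusion category to a semisimple $\Cs$-tensor category with simple unit is monoidally naturally isomorphic to a unitary monoidal functor.
\end{maintheorem}

\section{Preliminaries}

The material of this section is standard. All categories and functors are $\mathbb C$-linear, and $1_x$ denotes the identity morphism of $x$.

\subsection{Unitary fusion categories}

Throughout, $\cC$ and $\cD$ are semisimple $\Cs$-tensor categories whose units, both denoted $I$, are simple. We assume that $\cC$ is a \emph{unitary fusion category}, meaning that it is also rigid and has finitely many simple objects up to isomorphism. We fix a set $\Irr\ni I$ of representatives of the simple objects of $\cC$. Associators and unitors are unitary, and we suppress them.

In both categories, endomorphism algebras are finite-dimensional $\Cs$-algebras, $(a\otimes b)^*=a^*\otimes b^*$, and $a^*a$ is positive and non-zero whenever $a\neq0$. Every object $x$ of $\cC$ has an \emph{orthogonal decomposition}: a finite family of isometries $v_i\colon s_i\to x$ with $s_i\in\Irr$ and $\sum_i v_iv_i^*=1_x$. Recall also that a positive element $a$ of a finite-dimensional $\Cs$-algebra is invertible if and only if $bab^*=0$ implies $b=0$.

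\subsection{Monoidal functors}\label{sec:functors}

A \emph{monoidal functor} $(F,f)\colon\cC\to\cD$ consists of a functor $F$ with $FI\cong I$ and natural isomorphisms $f_{x,y}\colon F(x\otimes y)\to Fx\otimes Fy$ satisfying
\begin{equation}\label{eq:coherence}
(1_{Fx}\otimes f_{y,z})\,f_{x,y\otimes z}=(f_{x,y}\otimes 1_{Fz})\,f_{x\otimes y,z}.
\end{equation}
Up to monoidal natural isomorphism it is \emph{normalized}, that is, $FI=I$ and $f_{x,I}=f_{I,x}=1_{Fx}$~\cite[Sec 2.4]{EGNO}.

We call $F$ a \emph{$*$-functor} if $F(t^*)=F(t)^*$ for all morphisms $t$. We call $(F,f)$ \emph{unitary} if $F$ is a $*$-functor, all $f_{x,y}$ are unitary, and $FI$ is unitarily isomorphic to $I$. A \emph{unitary monoidal equivalence} must in addition have a quasi-inverse $*$-functor with unitary unit and counit. This is automatic when $F$ is an equivalence: any isomorphism $t\colon Fx\to X$ can be replaced by the unitary $t(t^*t)^{-1/2}$, and the usual quasi-inverse built from such unitaries has the required properties.

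Any family of automorphisms $\eta_x$ of the objects $Fx$ is a monoidal natural isomorphism from $(F,f)$ to the monoidal functor $(F^\eta,f^\eta)$ given by $F^\eta x=Fx$ and
\begin{equation}\label{eq:transport}
F^\eta(t)=\eta_y\,F(t)\,\eta_x^{-1}\quad(t\colon x\to y),\qquad
f^\eta_{x,y}=(\eta_x\otimes\eta_y)\,f_{x,y}\,\eta_{x\otimes y}^{-1}.
\end{equation}
If $\eta$ is a natural automorphism of $F$, then $F^\eta=F$.

The following reduction is well known (cf.~\cite[Sec 2.1]{Reutter}); we include a proof.

\begin{prop}\label{prop:star}
Every monoidal functor $\cC\to\cD$ is monoidally naturally isomorphic to a normalized one whose underlying functor is a $*$-functor.
\end{prop}

\begin{proof}
Let $(F,f)$ be normalized. Choose an orthogonal decomposition $(v_i)$ of each object $x$, taking $1_I$ for $x=I$, and put $h_x=\sum_iF(v_i)F(v_i)^*$. This is positive, and it is invertible because $\sum_iF(v_i)F(v_i^*)=1_{Fx}$. Let $t\colon x\to y$, and let $(w_j)$ be the decomposition of $y$. Each $c_{ji}=w_j^*tv_i$ is zero or a multiple of an identity, so $F(c_{ji})=F(c_{ji}^*)^*$. Hence
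\[
F(t)\,h_x=\sum_{i,j}F(w_j)F(c_{ji})F(v_i)^*=\sum_{i,j}F(w_j)F(v_ic_{ji}^*)^*=h_y\,F(t^*)^*.
\]
For $\eta_x=h_x^{-1/2}$, this says that $F^\eta(t)=F^\eta(t^*)^*$. Since $\eta_I=1_I$, the monoidal functor $(F^\eta,f^\eta)$ is still normalized.
\end{proof}

\subsection{Partial traces}

Let $W$ be an object of $\cD$ with a dual $W^\vee$, and let $r\colon I\to W\otimes W^\vee$ be any coevaluation. The \emph{partial trace} over $W$ of a morphism $T\colon X\otimes W\to Y\otimes W$ is
\[
E(T)=(1_Y\otimes r^*)(T\otimes 1_{W^\vee})(1_X\otimes r)\colon X\to Y.
\]
It has the following properties.
\begin{itemize}
\item[(E1)] $E\big((a\otimes 1_W)\,T\,(b\otimes 1_W)\big)=a\,E(T)\,b$.
\item[(E2)] $E(a\otimes T)=a\otimes E(T)$.
\item[(E3)] If $T$ is positive and non-zero, then so is $E(T)$.
\end{itemize}
The first two are immediate. For the third, note that $E(S^*S)=R^*R$ with $R=(S\otimes 1_{W^\vee})(1_X\otimes r)$, and that the zigzag identity recovers $S$ from $R$.

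\subsection{Perron's theorem}

We use only the existence part of this theorem~\cite[Thm 3.2.1]{EGNO}: \emph{a square matrix with strictly positive entries has an eigenvector with strictly positive entries, and the corresponding eigenvalue is strictly positive.}

\section{On the unitarization of monoidal equivalences}\label{sec:main}

From now on, $(F,f)\colon\cC\to\cD$ is a normalized monoidal functor and $F$ is a $*$-functor. By Proposition~\ref{prop:star}, this is no loss of generality. In this section we also assume that $F$ is an equivalence.

\subsection{The Perron eigenvector}

For an object $X$ of $\cD$, let $A_X$ be the algebra of natural endomorphisms $k=(k_y)_{y\in\cC}$ of the $*$-functor $y\mapsto X\otimes Fy$. By semisimplicity, restriction to simple objects is a $*$-isomorphism
\[
A_X\cong\bigoplus_{s\in\Irr}\End(X\otimes Fs).
\]
So $A_X$ is a finite-dimensional $\Cs$-algebra, and inequalities in it can be checked on $\Irr$. We write $A=A_I=\End(F)$. For $s\in\Irr$, let $e^s\in A$ be the projection that is the identity at $s$ and zero on the rest of $\Irr$, and put $e=e^I$.

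Let $Z=\bigoplus_{s\in\Irr}s$. Monoidal functors preserve duals, so we may fix a partial trace $E$ over $FZ$. For every $X$, define a linear map $\Phi\colon A_X\to A_X$ by
\[
\Phi(k)_y=E\big((1_X\otimes f_{y,Z})\;k_{y\otimes Z}\;(1_X\otimes f_{y,Z})^*\big).
\]
Since $F$ is a $*$-functor, $f^*$ is natural, so $\Phi(k)$ is natural by (E1). By (E3), $\Phi$ preserves positivity, and hence inequalities. By (E2),
\begin{equation}\label{eq:linear}
\Phi(a\otimes k)=a\otimes\Phi(k)\qquad\text{for }a\in\End(X),\ k\in A.
\end{equation}

\begin{prop}\label{prop:perron}
The element $\Phi(e)$ is invertible, and there are a number $\lambda>0$ and a positive invertible $g\in A$ with $\Phi(g)=\lambda g$ and $g_I=1_I$.
\end{prop}

\begin{proof}
The equivalence $F$ preserves simple objects, so the $e^s$ form a basis of $A$. The matrix $M$ of $\Phi$ in this basis is given by
\[
M_{y,s}\,1_{Fy}=E\big(f_{y,Z}\,e^s_{y\otimes Z}\,f_{y,Z}^*\big)\qquad(y,s\in\Irr).
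\]
By rigidity, $s$ is a summand of $y\otimes(y^\vee\otimes s)$. It is therefore a summand of $y\otimes s'$ for some $s'\in\Irr$, and so of $y\otimes Z$. Thus the projection $e^s_{y\otimes Z}$ is non-zero, and $M_{y,s}>0$ by (E3). Taking $s=I$ shows that $\Phi(e)$ is invertible. Perron's theorem provides $\lambda$ and $g$, and we scale $g$ so that $g_I=1_I$.
\end{proof}

We fix such $\lambda$ and $g$.

\subsection{A maximum principle}

\begin{prop}\label{prop:max}
If $k\in A_X$ is self-adjoint, $\Phi(k)=\lambda k$ and $k_I=0$, then $k=0$.
\end{prop}

\begin{proof}
Since $\Phi(e)$ is positive and invertible, $\Phi(e)\geq\varepsilon\lambda g$ for some $0<\varepsilon\leq1$. Since $g$ is positive and invertible, there is a least $t\geq0$ with $k\leq t\,(1_X\otimes g)$. Then
\[
t\,(1_X\otimes g)-k\;\geq\;t\,(1_X\otimes e),
\]
because both sides equal $t\,1_X$ at $I$ and the right side vanishes on the rest of $\Irr$. Applying $\lambda^{-1}\Phi$, which fixes the left side by~\eqref{eq:linear}, gives
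\[
t\,(1_X\otimes g)-k\;\geq\;\varepsilon t\,(1_X\otimes g).
\]
So $k\leq(1-\varepsilon)t\,(1_X\otimes g)$, and minimality forces $t=0$. Thus $k\leq0$, and the same argument gives $-k\leq0$.
\end{proof}

\subsection{Unitary monoidal equivalences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an object $x$ of $\cC$, and define a self-adjoint element $k\in A_{Fx}$ by $k_y=f_{x,y}\,g_{x\otimes y}\,f_{x,y}^*$. By the coherence equation~\eqref{eq:coherence} and (E1),
\begin{align*}
\Phi(k)_y
&=E\big((1_{Fx}\otimes f_{y,Z})\,f_{x,y\otimes Z}\;g_{x\otimes y\otimes Z}\;f_{x,y\otimes Z}^*\,(1_{Fx}\otimes f_{y,Z})^*\big)\\
&=E\big((f_{x,y}\otimes 1_{FZ})\,f_{x\otimes y,Z}\;g_{x\otimes y\otimes Z}\;f_{x\otimes y,Z}^*\,(f_{x,y}\otimes 1_{FZ})^*\big)\\
&=f_{x,y}\,\Phi(g)_{x\otimes y}\,f_{x,y}^*\;=\;\lambda k_y .
\end{align*}
By~\eqref{eq:linear}, also $\Phi(g_x\otimes g)=\lambda\,(g_x\otimes g)$. Both $k$ and $g_x\otimes g$ have the component $g_x$ at $I$. Proposition~\ref{prop:max}, applied to their difference, shows that they are equal. This is equation~\eqref{eq:key}.

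Now apply~\eqref{eq:transport} to the natural automorphism $\eta=g^{-1/2}$ of $F$. The $*$-functor $F$ is unchanged, and the new coherence isomorphisms
\[
f^\eta_{x,y}=(g_x\otimes g_y)^{-1/2}\,f_{x,y}\,g_{x\otimes y}^{1/2}
\]
satisfy $f^\eta_{x,y}(f^\eta_{x,y})^*=1$ by~\eqref{eq:key}. Being invertible, they are unitary. Hence $\eta$ is a monoidal natural isomorphism from $(F,f)$ to the unitary monoidal functor $(F,f^\eta)$, which is a unitary monoidal equivalence by Section~\ref{sec:functors}.

For the last assertion of the theorem, apply this to the identity functor of a fusion category, with one unitary structure on the source and the other on the target.
\end{proof}

\begin{remark}
The companion results of~\cite{Reutter} on braidings and natural isomorphisms need little more. A monoidal functor that is monoidally isomorphic to a braided one is braided, so Theorem~\ref{thm:main} contains its braided version.

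Moreover, every monoidal natural isomorphism $\theta$ between unitary monoidal equivalences $\cC\to\cD$ is unitary. Indeed, for $s\in\Irr$ we have $\theta_s^*\theta_s=c_s1$ with $c_s>0$, and monoidality gives $c_u=c_s^2$ for each simple summand $u$ of $s\otimes s$. So the finite set $\{c_s\}\subset\mathbb R_{>0}$ is closed under squaring, and must be $\{1\}$.
\end{remark}

\section{Beyond equivalences}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We keep the notation of Section~\ref{sec:main}, but no longer assume that $F$ is an equivalence. The construction of the unitary monoidal functor $(F,f^\eta)$ used that assumption only through Proposition~\ref{prop:perron}. It therefore suffices to prove that proposition in general.

We first show that $\Phi(e)$ is invertible. Let $y\in\Irr$, and suppose that $b\,\Phi(e)_y\,b^*=0$ for some $b\in\End(Fy)$. By (E1) and (E3), $(b\otimes 1_{FZ})\,f_{y,Z}\,e_{y\otimes Z}=0$. Let $r_y\colon I\to y\otimes y^\vee$ be a coevaluation, let $j\colon y^\vee\to Z$ be an isometry, and put $v=(1_y\otimes j)\,r_y$. Naturality of $e$ gives $e_{y\otimes Z}F(v)=F(v)$, so
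\[
0=(b\otimes F(j^*))\,f_{y,Z}\,F(v)=(b\otimes 1_{F(y^\vee)})\,f_{y,y^\vee}\,F(r_y).
\]
As $f_{y,y^\vee}F(r_y)$ is a coevaluation for $Fy$, the zigzag identity gives $b=0$, as required.

Next, let $k\in A$ be positive and non-zero. Then $k_Z\neq0$, since $Z$ contains every simple object. By (E3), $\Phi(k)_I=E(k_Z)$ is a strictly positive scalar. Fix a faithful state $\tau$ on $A$. Then $k\mapsto\Phi(k)/\tau(\Phi(k))$ is a continuous self-map of the compact convex set $\{k\in A: k\geq0,\ \tau(k)=1\}$, and it has a fixed point $g$ by Brouwer's theorem. Thus $\Phi(g)=\lambda g$ with $\lambda>0$. Since $g_I=\lambda^{-1}\Phi(g)_I$ is a strictly positive scalar, we may scale $g$ so that $g_I=1_I$. Then $g\geq e$, so $\lambda g=\Phi(g)\geq\Phi(e)$, and $g$ is invertible.
\end{proof}

\end{document}
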